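\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\eu}{\mathrm{e}}

\begin{document}

\title{Selfish Routing over Time: The Price of Anarchy without Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much longer selfish users take than a planner to move a given amount of traffic through a network of fluid queues. It is a long-standing question whether this ratio, the price of anarchy, is bounded, and the conjectured bound for constant inflow is $\eu/(\eu-1)$. The known approach requires the equilibrium makespan to be monotone in the inflow rate. This property fails in general and has been established only for series of in-tree networks. We prove two bounds that do not use it. First, the price of anarchy is less than $12$ on all extension-parallel (linearly independent) networks, on all series compositions of these, and on all parallel compositions of such series. This holds for arbitrary capacities, transit times and time-varying inflows. Second, for constant inflow, the conjectured bound $\eu/(\eu-1)$ holds and is tight on every series of out-tree networks followed by in-tree networks, and more generally on series of acyclic networks with suitably balanced transit times. Both bounds extend to the average arrival time.
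\end{abstract}

\section{Introduction}

A morning commute or an evacuation has a beginning and an end, and much of the delay it causes is spent in queues that build up and dissolve along the way. A driver who foresees these queues picks the route that gets her to the destination first, with no regard for those behind her. For static traffic, the loss from such behavior is well understood \citep{RT02}. For traffic that evolves over time, even the question of whether the loss is bounded has been answered for very few networks. In this paper, we answer it for extension-parallel networks and all of their series compositions.

We work with the fluid queueing model of \citet{V69}, as formalized by \citet{KS11} and \citet{CCL15}. Each edge has a transit time and a capacity, and flow in excess of the capacity waits in a queue. In a \emph{dynamic equilibrium}, every particle follows a quickest route given the behavior of the others. The \emph{price of anarchy} is the worst ratio between the time at which the last particle arrives in equilibrium, called the makespan, and the least makespan that a planner can achieve. For constant inflow it is at least $\eu/(\eu-1)$ \citep{K12}, and it has been conjectured to equal this value (see \citealp{CCO22}).

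Our main result is that the price of anarchy is less than $12$ on every \emph{series of linearly independent (SLI)} network, and on every parallel composition of SLI networks. Linearly independent (LI) networks, also called extension-parallel, are built from single edges by parallel composition and by attaching one edge in series. The bound does not depend on the size of the network, on its capacities and transit times, or on how the inflow varies over time. To our knowledge, no constant bound was known even for a single LI network with constant inflow.

The idea of the proof is the following. The delay in excess of the optimum is controlled by the total size of the queues. A unit of flow can add to this total at most the logarithm of the factor by which the network slows the stream of traffic down. When the inflow is large, this logarithm is large as well. We therefore fix a rate $r$ and wait, one block after another, until the travel time across the block reaches the level at which a planner would send more than $r$ through it. Until then, the users of an LI block are confined to a fixed subnetwork of capacity at most $r$, and the logarithm can be measured from $r$ instead of from the inflow. Averaging the resulting estimates over $r$ removes all dependence on the inflow.

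Our second result gives the exact constant on a different class. In an \emph{out-tree} network routes merge only at the destination, and in an \emph{in-tree} network they split only at the origin. We prove the $\eu/(\eu-1)$ conjecture for every series of out-tree networks followed by in-tree networks. The proof applies to acyclic blocks of any shape, provided that their transit times are balanced in a sense defined below. We do not settle the conjecture for all SLI networks, nor boundedness for all series-parallel networks.

The closest earlier work is that of \citet{CCO22} and \citet{CDW26}. \citet{BFA15} obtained the bound $\eu/(\eu-1)$ when a leader may first lower the capacities. \citet{CCO22} showed that it suffices to lower the inflow to the rate used by the planner, and we use their logarithmic bound on queue growth as Lemma~\ref{lem:log}. Their result would give the conjecture if raising the inflow rate never increased the equilibrium makespan. They proved this monotonicity for chains of parallel paths, and \citet{CDW26} proved it for series of in-tree networks. \citet{DPRS26} report that monotonicity has since been refuted for general networks, and that series of in-tree networks remain the largest class for which it is known. Each of our two classes strictly contains this one.

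The networks that we add are those in which dynamic equilibria begin to behave badly. \citet{CDW26} show that series of in-tree networks are exactly the networks free of Braess' paradox for the maximum travel time. The examples of \citet{MLS13} with unbounded Braess ratio are out-tree networks, and so is the example of \citet{CCOl22} in which traffic leaves the network faster than it enters. Nor does a simple topology by itself guarantee efficiency: in the related model with deadlines of \citet{OSS21}, the price of anarchy is unbounded already on chains of parallel edges. LI networks were studied in static congestion games by \citet{HL03} and \citet{M06}, and the SLI class was introduced by \citet{AMMO18}.

Section~\ref{sec:model} presents the model, and Section~\ref{sec:basic} collects the basic estimates. Section~\ref{sec:graphs} defines the classes of networks. Section~\ref{sec:poa} defines the price of anarchy and gives lower bounds. Section~\ref{sec:main} contains the main result, Section~\ref{sec:exact} proves the exact bound, and Section~\ref{sec:concl} concludes. Proofs not given in the text are in the Appendix.

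\section{Model}\label{sec:model}

We begin with the network and its queues, and then recall the notion of dynamic equilibrium.

\subsection{Environment}

A \emph{network} is a finite acyclic directed multigraph $G=(V,E)$ with an origin $s$ and a destination $t\ne s$. A \emph{route} is a path from $s$ to $t$, and every vertex and edge is assumed to lie on a route. Each edge $e$ has a capacity $\nu_e>0$ and a transit time $\tau_e\ge0$. The \emph{length} $\tau(P)$ of a path $P$ is the sum of its transit times. We write $y^+=\max\{y,0\}$, and $\eu$ for Euler's number.

Traffic appears at $s$ at an integrable rate $u(\theta)\ge0$ during $[0,\Theta]$. Its total mass is $M=\int_0^\Theta u>0$, and $\Theta$ is the first time by which all of it has appeared. The inflow is \emph{constant} if $u$ is constant on $[0,\Theta]$.

The network is initially empty. If flow enters edge $e$ at rate $\varphi_e(\xi)$ at time $\xi$, the queue $Q_e$ at its entrance satisfies
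\[
Q_e'(\xi)=\begin{cases}\varphi_e(\xi)-\nu_e&\text{if }Q_e(\xi)>0,\\ (\varphi_e(\xi)-\nu_e)^+&\text{if }Q_e(\xi)=0.\end{cases}
\]
A particle that enters $e$ at time $\xi$ leaves it at time $\xi+Q_e(\xi)/\nu_e+\tau_e$. Flow that reaches a vertex other than $t$ enters the outgoing edges at once.

\subsection{Dynamic Equilibrium}

The \emph{label} $\ell_v(\theta)$ is the earliest time at which a particle that leaves $s$ at time $\theta$ can reach $v$. Thus $\ell_s(\theta)=\theta$ and
\begin{equation}\label{eq:bellman}
\ell_w(\theta)=\min_{e=(v,w)}\big\{\ell_v(\theta)+Q_e(\ell_v(\theta))/\nu_e+\tau_e\big\}\qquad(w\neq s).
\end{equation}
An edge is \emph{active} for $\theta$ if it attains this minimum.

\begin{definition}[\textbf{Dynamic Equilibrium}]
\textup{A flow over time is a dynamic equilibrium if, for every edge $e=(v,w)$, the rate $\varphi_e$ vanishes almost everywhere on the set $\{\ell_v(\theta): e\text{ is not active for }\theta\}$. Its \emph{makespan} is $T=\ell_t(\Theta)$.}
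\end{definition}

Throughout, we fix an arbitrary dynamic equilibrium; uniqueness plays no role. For $e=(v,w)$, let
\[
x_e(\theta)=\frac{d}{d\theta}\int_0^{\ell_v(\theta)}\varphi_e(\xi)\,d\xi,
\qquad
z_e(\theta)=\nu_e\big(\ell_w(\theta)-\ell_v(\theta)-\tau_e\big)^+ .
\]
Here $x_e(\theta)$ is the rate at which particles departing at $\theta$ choose $e$, and $z_e(\theta)$ is the queue that they find there. We use the following standard properties. See also \citet{Ka20} for their statement with integrable inflows.

\begin{proposition}[\citealp{KS11,CCL15}]\label{pro:thin}
The labels are nondecreasing and absolutely continuous. Each $\ell_v(0)$ is the length of a shortest path from $s$ to $v$, so $z_e(0)=0$ for all $e$. For almost every $\theta$, the vector $x(\theta)$ is a static flow from $s$ to $t$ of value $u(\theta)$, and every edge $e=(v,w)$ satisfies:
\begin{itemize}
\item[(i)] if $x_e(\theta)>0$, then $\ell_w(\theta)\ge\ell_v(\theta)+\tau_e$;
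\item[(ii)] $x_e(\theta)\le\nu_e\ell_w'(\theta)$, with equality if $z_e(\theta)>0$.
\end{itemize}
\end{proposition}

The next example shows that even a very small network can speed the stream of traffic up, which is the main obstacle to analyzing blocks in series.

\begin{example}\label{ex:pulse}
\textup{We take the network of \citet{CCOl22} with the data of \citet{DPRS26}. There is an edge from $s$ to $t$ with $(\nu,\tau)=(4,1)$, an edge from $s$ to $v$ with $(9,0)$, and two edges from $v$ to $t$ with $(2,0)$ and $(12,1)$. Let $u=12$. At first all particles take the route of length zero, and they arrive at rate $2$. From $\theta=1/5$ the direct edge is used too, and the arrival rate is $6$. From $\theta=17/70$ all three routes are used, the queues on the edges leaving $s$ shrink, and for a while the arrival rate is $13$.}
\end{example}

\section{Basic Estimates}\label{sec:basic}

Statements about derivatives and about $x$ are meant for almost every $\theta$. We often use the fact that two absolutely continuous functions have the same derivative almost everywhere on the set where they coincide. A term $x\ln(\cdot)$ with $x=0$ is read as zero. From $\ln y\le y-1$ we get, for $x,y>0$ and real $\gamma$,
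\begin{equation}\label{eq:lin}
x\ln(y/x)\le(\gamma-1)x+\eu^{-\gamma}y .
\end{equation}

For a subnetwork $N$ with its own origin and destination, let $a_N$ and $b_N$ be the labels of these two terminals, let $L_N=b_N-a_N$, and let $Z_N=\sum_{e\in N}z_e$. When the restriction of $x$ to $N$ is a flow between its terminals, $x_N$ denotes the value of this flow. This is always the case for the pieces of a series or parallel composition. The following lemma is essentially due to \citet{CCO22}.

\begin{lemma}\label{lem:log}
Let $e=(v,w)$. If $x_e>0$, then $\ell_v'>0$ and $\ell_w'>0$. If $x_e>0$ and $z_e=0$, then $\ell_v'=\ell_w'$. Moreover,
\[
z_e'\le x_e\qquad\text{and}\qquad z_e'\le x_e\ln(\ell_w'/\ell_v').
\]
Whenever $x_N$ is defined, $Z_N'\le x_N\ln(b_N'/a_N')$.
\end{lemma}

For $r>0$, the function $x_N\ln(rb_N'/x_N)$ is integrable. Indeed, it is at most $rb_N'$, and by Proposition~\ref{pro:thin}(ii) it is at least $x_N\ln(r/\sum_e\nu_e)$.

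We next turn to static flows. A static flow $f$ between the terminals of $N$ is \emph{feasible} if $0\le f_e\le\nu_e$ for all $e$. Write $|f|$ for its value and $\tau(f)=\sum_e\tau_ef_e$, and define
\[
p_N(\Lambda)=\max\{\Lambda|f|-\tau(f): f\text{ feasible in }N\}\qquad(\Lambda\in\mathbb R).
\]
This function is convex, nondecreasing and piecewise linear, and it vanishes up to the length of a shortest route of $N$. We write $p_N'$ for its \emph{left} derivative.

\begin{lemma}\label{lem:static}
Let $N$ be a network and let $p=p_N$.
\begin{itemize}
\item[(a)] For every $\Lambda$, some maximizer $f$ in the definition of $p(\Lambda)$ has value $p'(\Lambda)$, is a sum of flows along routes shorter than $\Lambda$, and saturates an edge of every route shorter than $\Lambda$.
\item[(b)] Let $\pi$ assign real numbers to the vertices, and let $\Lambda$ be its value at the destination minus its value at the origin. Then every feasible $f$ satisfies
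\[
\Lambda|f|-\tau(f)\le\sum_{e=(v,w)}f_e(\pi_w-\pi_v-\tau_e)^+ .
\]
\item[(c)] Let $L\in\mathbb R$, and for $y>0$ let $\Lambda(y)=\max\{\Lambda\le L:p'(\Lambda)\le1/y\}$. Then every feasible $f$ of value $F>0$ satisfies
\[
L\le\frac{\tau(f)}F+\int_0^{1/F}p(\Lambda(y))\,dy .
\]
\end{itemize}
\end{lemma}

\section{Some Classes of Networks}\label{sec:graphs}

Two networks are composed \emph{in series} by identifying the destination of the first with the origin of the second. They are composed \emph{in parallel} by identifying their origins and identifying their destinations.

\begin{definition}[\textbf{LI and SLI Networks}]\label{def:LI}
\textup{A network is linearly independent (LI) if it is a single edge, a parallel composition of two LI networks, a single edge followed in series by an LI network, or an LI network followed in series by a single edge \citep{HL03,M06}. A network is SLI if it is a series composition of one or more LI networks, called its \emph{blocks} \citep{AMMO18}.}
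\end{definition}

In a general network, pieces of short routes can combine into a long route. The following familiar property says that this cannot happen in an LI network.

\begin{proposition}\label{pro:union}
Let $\mathcal P$ be a nonempty set of routes of an LI network. Their union is an LI network, and its set of routes is exactly $\mathcal P$.
\end{proposition}

Our exact bound concerns the following blocks, which need not be series-parallel.

\begin{definition}[\textbf{Balanced Networks}]
\textup{A network is \emph{origin-balanced} if, for every vertex $v$ other than the destination, all paths from the origin to $v$ have the same length. It is \emph{destination-balanced} if, for every vertex $v$ other than the origin, all paths from $v$ to the destination have the same length.}
\end{definition}

In an \emph{out-tree network} every nonterminal vertex has one incoming edge, and in an \emph{in-tree network} every nonterminal vertex has one outgoing edge. The latter are the bipolar pseudo-arborescences of \citet{CDW26}. Whatever the transit times, out-tree networks are origin-balanced and in-tree networks are destination-balanced. Parallel edges are of both kinds, and Example~\ref{ex:pulse} is an out-tree network.

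\section{The Price of Anarchy}\label{sec:poa}

A \emph{schedule} is a flow over time that enters each edge $e$ at rate at most $\nu_e$, may wait at vertices, and sends no flow before it has appeared at $s$. For $0<\mu\le M$, let $T^*(\mu)$ be the infimum of the times by which a schedule can deliver mass $\mu$, and let $\theta(\mu)$ be the first time by which mass $\mu$ has appeared. Put $T^*=T^*(M)$.

\begin{definition}[\textbf{Price of Anarchy}]
\textup{The price of anarchy of a class of instances is the supremum of $T/T^*$ over its instances and their dynamic equilibria.}
\end{definition}

The largest mass that can cross $G$ by time $\Lambda$, with unlimited supply and with waiting allowed, is $p_G(\Lambda)$ (\citealp{FF58}; see \citealp{S09}). For constant inflow $u$, we may apply this theorem after placing an edge of capacity $u$ and transit time zero in front of $s$. Since $p_G$ is continuous, we obtain all that we need about the planner.

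\begin{proposition}\label{pro:opt}
We have $T^*(\mu)\ge\theta(\mu)$, and there is a feasible static flow $f$ of value $F>0$ with
\[
\mu+\tau(f)\le F\,T^*(\mu).
\]
If the inflow is constant, $f$ can be chosen with $F\le u$.
\end{proposition}

The next example gives lower bounds on chains of parallel edges, which belong to both of our classes. The bound in part (a) is known \citep{K12,CCO22,SSS25}.

\begin{example}\label{ex:lower}
\textup{(a) Let $u=1$ on $[0,1]$ and $c_j=\eu^{-j/n}$. Take $n$ blocks in series. Block $j$ has a fast edge with capacity $c_j$ and transit time $0$, and a parallel slow edge with capacity $1$ and transit time $1/c_j-1/c_{j-1}$. If everyone takes the fast edges, particle $\theta$ leaves block $j$ at time $\theta/c_j$. This is an equilibrium with $T=\eu$. The unit static flow $f$ that saturates the fast edges has $\tau(f)=\eu-1-n(1-\eu^{-1/n})$. Every route has length at most $\eu-1\le1+\tau(f)$. Decompose $f$ into routes and feed each route $P$ during $[0,1+\tau(f)-\tau(P)]$. This schedule delivers mass $1$, so $T^*\le1+\tau(f)$, which tends to $\eu-1$.}

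\textup{(b) Take two parallel edges with $(\nu,\tau)=(1,0)$ and $(k,1)$, where $k>1$. Let $u=k+1$ on $[0,1/k]$ and $u=1$ on $(1/k,1]$. It is an equilibrium for everyone to take the first edge, and then $T=2$. A planner sends the initial excess over the second edge and finishes at time $1+1/k$. With time-varying inflow, the price of anarchy is therefore at least $2$.}
\end{example}

\section{A Constant Bound on the Price of Anarchy}\label{sec:main}

In this section we prove three lemmas and then derive our main result from them. The first lemma bounds weighted sums of queues in an LI network, the second treats one block during one interval of departure times, and the third combines the blocks of an SLI network.

\subsection{Three Key Lemmas}

For a subnetwork $H$ and $[\alpha,\beta]\subseteq[0,\Theta]$, we say that an interval $J$ \emph{covers $H$ on $[\alpha,\beta]$} if, for almost every $\theta\in[\alpha,\beta]$, both end labels of every edge of $H$ with $x_e(\theta)>0$ lie in $J$.

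The setting of the first lemma is as follows. Let $H$ be an LI subnetwork of $G$ such that $x_H$ is defined almost everywhere on $[\alpha,\beta]$, and let an interval $J$ of length $\Delta$ cover $H$ on $[\alpha,\beta]$. Let $f$ be a feasible flow in $H$, and let $0<\eta\le1$ and $\gamma\ge0$.

Fix a construction of $H$ according to Definition~\ref{def:LI}. The networks that occur in it are the \emph{parts} of $H$. An edge is \emph{closing} if the construction adds it in series behind a part. An edge is \emph{heavy} if $f_e\ge\eta\nu_e$, and a part is \emph{blocked} if each of its routes contains a heavy edge. Weights $\omega_e\in[0,1]$ on the edges of a part are \emph{admissible} if $\omega_e\ge f_e/\nu_e$ on closing edges and $\omega_e=1$ on heavy edges that are not closing. For a part $N$, let $F_N$ be the value of $f$ on $N$, and put
\[
\kappa_N=F_N/\eta,\qquad X_N=\int_\alpha^\beta x_N,\qquad R_N=\gamma X_N+\eu^{-\gamma}\kappa_N\Delta\ \ge0.
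\]
For a function $W$ we abbreviate $[W]=W(\beta)-W(\alpha)$.

\begin{lemma}\label{lem:weights}
Let $N$ be a part of $H$.
\begin{itemize}
\item[(a)] There are admissible weights and absolutely continuous functions $U_N,Y_N$ such that, on $[\alpha,\beta]$,
\[
\sum_{e\in N}\omega_ez_e=U_N+Y_N,\qquad[U_N]\le R_N,\qquad Y_N'\le\min\{x_N,F_Nb_N'\}.
\]
\item[(b)] If $N$ is blocked, there are admissible weights such that
\[
\Big[\sum_{e\in N}\omega_ez_e\Big]\le R_N+X_N+\int_\alpha^\beta x_N\ln\frac{\kappa_Nb_N'}{x_N}.
\]
\end{itemize}
In both statements the weights depend on $(\eta,\gamma)$ only through the set of heavy edges.
\end{lemma}

The point of the lemma is that neither bound involves $a_N'$, and hence neither depends on how fast traffic enters $N$.

\begin{proof}
We use induction on the construction, and write $x,b,F,\kappa$ for $x_N,b_N,F_N,\kappa_N$.

\medskip\noindent\textbf{Case 1:} $N$ is a heavy edge $e=(v,w)$, alone or followed by a part. Give all edges weight $1$. We have $f_e=F$, so $\nu_e\le\kappa$ and $\ell_w'\ge x/\kappa$. By Lemma~\ref{lem:log},
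\[
Z_N'\le x+x\ln(b'/\ell_w')\le x+x\ln(\kappa b'/x).
\]
This gives (b). For (a), take $U_N=Z_N$ and $Y_N=0$. If $x>0$ then $b\in J$, so \eqref{eq:lin} yields $Z_N'\le\gamma x+\eu^{-\gamma}\kappa b'\mathbf 1\{b\in J\}$. Since $b$ is nondecreasing, the integral of $b'\mathbf 1\{b\in J\}$ is at most $\Delta$.

\medskip\noindent\textbf{Case 2:} $N$ is an edge $e$ that is not heavy, alone or followed by a part $K$. Put $\omega_e=0$. If $e$ is alone, $N$ is not blocked and we take $U_N=Y_N=0$. Otherwise $N$ and $K$ have the same $x$, $b$ and $F$, and $N$ is blocked only if $K$ is. Both statements are inherited from $K$.

\medskip\noindent\textbf{Case 3:} $N$ is a parallel composition of parts $N_1$ and $N_2$. The two parts share $b$, while $x$, $F$, $\kappa$, $X$ and $R$ are additive. Adding the two decompositions gives (a). If $N$ is blocked, so are both parts, and (b) follows from the log-sum inequality
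\[
\sum_{i=1,2}x_{N_i}\ln\frac{\kappa_{N_i}b'}{x_{N_i}}\le x\ln\frac{\kappa b'}{x}.
\]

\noindent\textbf{Case 4:} $N$ is a part $K$ followed by a closing edge $e$. Then $x_K=x_e=x$, $F_K=f_e=F$ and $R_K=R_N$.

For (a), put $\omega_e=F/\nu_e$, $U_N=U_K$ and $Y_N=Y_K+\omega_ez_e$. Where $z_e>0$,
\[
Y_N'\le Fb_K'+F(b'-b_K')=Fb'\le\nu_eb'=x.
\]
Where $z_e=0$, we have $Y_N'=Y_K'\le\min\{x,Fb_K'\}$, and either $x=0$ or $b_K'=b'$. This proves (a).

For (b), put $\omega_e=1$. If $K$ is blocked, add the integral of $z_e'\le x\ln(b'/b_K')$ to statement (b) for $K$. If $K$ is not blocked, then $e$ is heavy, and we use on $K$ the weights from (a). Where $z_e>0$,
\[
(Y_K+z_e)'\le Fb_K'+x-\nu_eb_K'\le x,
\]
and where $z_e=0$ we have $(Y_K+z_e)'=Y_K'\le x$. Hence $[U_K+Y_K+z_e]\le R_N+X_N$. The integral in (b) is nonnegative because $x\le\nu_eb'\le\kappa b'$, which completes the proof.
\end{proof}

We apply the lemma for all $\eta$ at once. If $\omega^\eta$ denotes the weights from either statement, then $\omega_e^\eta$ is piecewise constant in $\eta$, and admissibility gives
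\begin{equation}\label{eq:avg}
\int_0^1\omega_e^\eta\,d\eta\ge f_e/\nu_e\qquad\text{for every edge }e.
\end{equation}
We also note that $\int_0^1\ln(1/\eta)\,d\eta=1$.

The second lemma follows a block until its travel time first reaches a target $\Lambda$. The block may already hold queues at the start of the interval.

\begin{lemma}\label{lem:block}
Let $B$ be an LI subnetwork of $G$ for which $x_B$ is defined, and let an interval of length $\Delta$ cover $B$ on $[\alpha,\beta]$. Suppose that $L_B<\Lambda$ on $[\alpha,\beta)$, that $L_B(\beta)\ge\Lambda$, and that $p_B'(\Lambda)\le r$ for some $r>0$. Then, for every $\gamma\ge0$,
\[
p_B(\Lambda)\le Z_B(\alpha)+\int_\alpha^\beta x_B\ln\frac{rb_B'}{x_B}+(\gamma+3)\int_\alpha^\beta x_B+\eu^{-\gamma}r\Delta .
\]
\end{lemma}

\begin{proof}
Call a route of $B$ short if its length is less than $\Lambda$. By Proposition~\ref{pro:thin}(i), a route on which $x(\theta)$ is positive has length at most $L_B(\theta)$. Hence on $[\alpha,\beta)$ the restriction of $x$ to $B$ is a sum of flows along short routes. If there is no short route, then $x_B=0$ on this interval and $p_B(\Lambda)=0$, so the claim holds.

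Otherwise, let $H$ be the union of the short routes. By Proposition~\ref{pro:union}, $H$ is LI and all its routes are short. On $[\alpha,\beta]$ we have $x_H=x_B$; let $X=\int_\alpha^\beta x_B$. Take $f$ from Lemma~\ref{lem:static}(a). It is a flow in $H$ of value $F\le r$, and it saturates an edge of every route of $H$. Thus $H$ is blocked for every $\eta\in(0,1]$.

Apply Lemma~\ref{lem:weights}(b) to $H$ with $\gamma+\ln(1/\eta)$ in place of $\gamma$. As the weights are at most $1$ and $\kappa_H\le r/\eta$, we get
\[
\sum_{e\in H}\omega_e^\eta z_e(\beta)\le Z_B(\alpha)+\big(\gamma+1+2\ln(1/\eta)\big)X+\eu^{-\gamma}r\Delta+\int_\alpha^\beta x_B\ln\frac{rb_B'}{x_B}.
\]
On the other hand, Lemma~\ref{lem:static}(b) with $\pi=\ell(\beta)$ gives
\[
p_B(\Lambda)=F\Lambda-\tau(f)\le FL_B(\beta)-\tau(f)\le\sum_{e\in H}\frac{f_e}{\nu_e}z_e(\beta).
\]
Integrating the first inequality over $\eta$ and using \eqref{eq:avg} proves the lemma.
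\end{proof}

The third lemma assigns consecutive intervals of departure times to consecutive blocks. The initial queues and the logarithmic terms of Lemma~\ref{lem:block} then telescope, so the number of blocks disappears from the bound.

\begin{lemma}\label{lem:series}
Let $S$ be an SLI network with blocks $B_1,\dots,B_n$, and suppose that $G$ is $S$ or a parallel composition of $S$ with another network. Let $X=\int_0^\Theta x_S$ and $r>0$. Suppose that $\Lambda_j\le L_{B_j}(\Theta)$ and $p_{B_j}'(\Lambda_j)\le r$ for all $j$. Then, for every $\gamma\ge1$,
\[
\sum_{j=1}^np_{B_j}(\Lambda_j)\le(2\gamma+2)X+2\eu^{-\gamma}rT .
\]
\end{lemma}

\begin{proof}
Let $\ell_0=\ell_s$ and let $\ell_j$ be the label of the destination of $B_j$, so that $\ell_n=\ell_t$. All blocks carry the same rate $x_S$.

\medskip\noindent\textbf{Step 1:} We choose the intervals. Let $\sigma_0=0$, and let $\sigma_j$ be the first $\theta\in[\sigma_{j-1},\Theta]$ with $L_{B_j}(\theta)\ge\Lambda_j$. It exists because $L_{B_j}$ is continuous and $L_{B_j}(\Theta)\ge\Lambda_j$. Put $h_j=\min\{\ell_j(\sigma_j),T\}$ for $0\le j<n$, and $h_n=T$. By \eqref{eq:bellman}, $\ell_j\ge\ell_{j-1}$ for $1\le j<n$. Hence $0=h_0\le h_1\le\dots\le h_n=T$.

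The interval $[h_{j-1},h_j]$ covers $B_j$ on $[\sigma_{j-1},\sigma_j]$. To see this, take an edge of $B_j$ with $x_e(\theta)>0$. It lies on a route of $G$ on which $x(\theta)$ is positive, and labels do not decrease along that route. Its end labels are therefore at least $\ell_{j-1}(\theta)\ge h_{j-1}$ and at most $\min\{\ell_j(\theta),\ell_t(\theta)\}\le h_j$.

\medskip\noindent\textbf{Step 2:} We bound the queues present at the start of each interval. Let $I_0=0$ and, for $j\ge1$,
\[
I_j(\theta)=\int_0^\theta x_S\ln(r\ell_j'/x_S).
\]
Then $Z_{B_j}(\sigma_{j-1})\le I_j(\sigma_{j-1})-I_{j-1}(\sigma_{j-1})$. For $j=1$ both sides vanish, and for $j\ge2$ this is the integral of the last inequality of Lemma~\ref{lem:log}.

\medskip\noindent\textbf{Step 3:} We add up. Lemma~\ref{lem:block} and Step 2 give
\[
p_{B_j}(\Lambda_j)\le I_j(\sigma_j)-I_{j-1}(\sigma_{j-1})+(\gamma+3)\int_{\sigma_{j-1}}^{\sigma_j}x_S+\eu^{-\gamma}r(h_j-h_{j-1}).
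\]
The sum over $j$ is at most $I_n(\sigma_n)+(\gamma+3)X+\eu^{-\gamma}rT$. Finally, \eqref{eq:lin} and $\gamma\ge1$ give $I_n(\sigma_n)\le(\gamma-1)X+\eu^{-\gamma}rT$.
\end{proof}

\subsection{The Price of Anarchy of SLI Networks}

We can now state our main result. Lemma~\ref{lem:static}(c) bounds the travel time across a block by an average of the quantities in Lemma~\ref{lem:series}, taken over all rates $r$ above the rate used by the planner. With a suitable $\gamma$ these quantities grow only like $\ln r$, while the average has density $1/r^2$.

\begin{theorem}[\textbf{Constant Price of Anarchy}]\label{thm:main}
For arbitrary capacities, transit times and integrable inflow, every dynamic equilibrium satisfies the following.
\begin{itemize}
\item[(a)] If $G$ is SLI, or a parallel composition of any number of SLI networks, then
\[
T\le\tfrac65(5+2\ln12)\,T^*<12\,T^*.
\]
\item[(b)] If $G$ is LI, then $T\le\tfrac65(3+\ln6)\,T^*<6\,T^*$.
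\end{itemize}
\end{theorem}

\begin{proof}
Let $f$ and $F$ be given by Proposition~\ref{pro:opt} for $\mu=M$. Thus $M+\tau(f)\le FT^*$ and $\Theta\le T^*$.

\medskip\noindent\textbf{Part (a):} Fix $\gamma\ge1$. Let $S$ be one of the SLI networks composed in parallel, with blocks $B_1,\dots,B_n$. Let $f_S$ be the restriction of $f$ to $S$, let $F_S$ be its value, and let $X_S=\int_0^\Theta x_S$. We claim that
\begin{equation}\label{eq:branch}
F_S(T-\Theta)\le\tau(f_S)+(2\gamma+4)X_S+2\eu^{-\gamma}F_ST .
\end{equation}
This is clear if $F_S=0$, so let $F_S>0$. For $0<y\le1/F_S$, put
\[
\Lambda_j(y)=\max\{\Lambda\le L_{B_j}(\Theta):p_{B_j}'(\Lambda)\le1/y\}.
\]
Lemma~\ref{lem:series}, with $r=1/y$ and with $\gamma+\ln\frac1{F_Sy}$ in place of $\gamma$, yields
\[
\sum_jp_{B_j}(\Lambda_j(y))\le\Big(2\gamma+2+2\ln\frac1{F_Sy}\Big)X_S+2\eu^{-\gamma}F_ST .
\]
We now apply Lemma~\ref{lem:static}(c) to each block and use $\sum_jL_{B_j}(\Theta)=T-\Theta$:
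\[
T-\Theta\le\frac{\tau(f_S)}{F_S}+\int_0^{1/F_S}\sum_jp_{B_j}(\Lambda_j(y))\,dy
\le\frac{\tau(f_S)+(2\gamma+4)X_S}{F_S}+2\eu^{-\gamma}T.
\]
This is \eqref{eq:branch}. The values $F_S$ add up to $F$ and the masses $X_S$ add up to $M$. Summing \eqref{eq:branch} over $S$ and dividing by $F$, we find
\[
(1-2\eu^{-\gamma})T\le\Theta+\frac{\tau(f)+(2\gamma+4)M}{F}\le(2\gamma+5)T^*.
\]
The choice $\gamma=\ln12$ proves part (a).

\medskip\noindent\textbf{Part (b):} The interval $[0,T]$ covers $G$ on $[0,\Theta]$. Apply Lemma~\ref{lem:weights}(a) to $H=G$ and $f$, with $\gamma+\ln(1/\eta)$ in place of $\gamma$. Since the network starts empty,
\[
\sum_e\omega_e^\eta z_e(\Theta)\le\big(\gamma+1+\ln(1/\eta)\big)M+\eu^{-\gamma}FT .
\]
Integrating over $\eta$ and using \eqref{eq:avg} and Lemma~\ref{lem:static}(b), we obtain
\[
F(T-\Theta)-\tau(f)\le(\gamma+2)M+\eu^{-\gamma}FT.
\]
Hence $(1-\eu^{-\gamma})T\le(\gamma+3)T^*$, and we take $\gamma=\ln6$.
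\end{proof}

\section{The Exact Price of Anarchy with Balanced Blocks}\label{sec:exact}

In this section the inflow is a constant $u>0$, and $G$ is a series composition of balanced networks, which we again call blocks. All traffic crosses every block. By Lemma~\ref{lem:log}, the terminal labels of the blocks therefore have positive derivatives.

\subsection{Virtual Labels}

The argument of \citet{CCO22} gives the bound $\eu/(\eu-1)$ when traffic enters at the planner's rate $F$. We do not compare our equilibrium with the equilibrium for that lower rate. Instead, we keep its flows $x$ and replace the terminal labels by larger \emph{virtual} labels, starting at the origin as if traffic entered at rate $F$. The next two lemmas carry a virtual label across a block while preserving the logarithmic inequality. In both, $B$ is a block, and we write $a,b,L,p$ for $a_B,b_B,L_B,p_B$.

\begin{lemma}\label{lem:front}
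Let $B$ be origin-balanced. Let $\hat a$ be absolutely continuous with $\hat a(0)=a(0)$ and $\hat a'\ge a'$. Then there are absolutely continuous functions $\hat b$ and $\Phi$ with $\hat b(0)=b(0)$, $\hat b'\ge b'$, and
\begin{equation}\label{eq:virtual}
\Phi(0)=0,\qquad\Phi\ge p(\hat b-\hat a),\qquad\Phi'\le u\ln(\hat b'/\hat a').
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1:} We define the virtual travel time. Let
\[
D(\theta)=L(0)+\int_0^\theta(b'-\hat a')^+,\qquad\hat L(\theta)=D(\theta)-\max_{0\le\xi\le\theta}\big(D(\xi)-L(\xi)\big).
\]
Then $\hat L$ is absolutely continuous, $\hat L(0)=L(0)$ and $\hat L\le L$. Moreover $\hat L'\le(b'-\hat a')^+$, with equality where $\hat L<L$. Put $\hat b=\hat a+\hat L$ and $k=b-\hat L$, so that $k\ge a$ and $k(0)=a(0)$. We claim that
\begin{equation}\label{eq:k}
\hat b'\ge b',\qquad k'>0,\qquad b'/k'\le\hat b'/\hat a',\qquad\text{and}\quad k'\le b'\text{ where }k>a .
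\end{equation}
Where $k>a$, we have $\hat L<L$. Then $\hat b'=\max\{\hat a',b'\}$ and $k'=\min\{\hat a',b'\}$, and \eqref{eq:k} follows. Where $k=a$, we have $k'=a'$ and $\hat L'=b'-a'$. With $\delta=\hat a'-a'\ge0$, this gives $\hat b'=b'+\delta$. If $b'\le a'$, then $b'/a'\le(b'+\delta)/(a'+\delta)$. If $b'>a'$, then $b'-a'\le(b'-\hat a')^+$ forces $\delta=0$. This proves \eqref{eq:k}.

\medskip\noindent\textbf{Step 2:} We raise the labels inside the block. For a vertex $v$ of $B$ other than its destination, let $d_v$ be the common length of the paths from the origin of $B$ to $v$. By \eqref{eq:bellman}, $\ell_v\ge a+d_v$. Define $m_v=\max\{\ell_v,k+d_v\}$, and let $m_v=b$ at the destination. At the origin, $m_v=k$. Put
\[
\hat z_e=\nu_e(m_w-m_v-\tau_e)^+\quad\text{for }e=(v,w),\qquad\Phi=\sum_{e\in B}\hat z_e .
\]
At $\theta=0$ we have $m=\ell$, so $\Phi(0)=0$. Lemma~\ref{lem:static}(b) gives $\Phi\ge p(b-k)=p(\hat b-\hat a)$.

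\medskip\noindent\textbf{Step 3:} We show that $\hat z_e'\le x_e\ln(m_w'/m_v')$ for every edge $e=(v,w)$ of $B$. Each $m_v'$ equals $\ell_v'$ or $k'$, so $m_v'$ and $m_w'$ are positive where $x_e>0$.

Suppose first that $\hat z_e>0$. Then $m_w=\ell_w$, since otherwise $m_w=k+d_w\le m_v+\tau_e$. It follows that $z_e>0$ and $x_e=\nu_em_w'$. Hence $\hat z_e'=x_e-\nu_em_v'$. This is nonpositive if $x_e=0$, and otherwise it equals $x_e(1-m_v'/m_w')\le x_e\ln(m_w'/m_v')$.

Suppose next that $\hat z_e=0$, so that $\hat z_e'=0$. It suffices to show that $m_w'\ge m_v'$ where $x_e>0$. There $\ell_w\ge\ell_v+\tau_e$. If $w$ is not the destination of $B$, or if $m_v=\ell_v$, this implies $m_w\ge m_v+\tau_e$. Equality then holds, and $m_w'=m_v'$. In the remaining case, $m_w=b$ and $m_v=k+d_v>\ell_v\ge a+d_v$. Then $k>a$, and \eqref{eq:k} gives $m_v'=k'\le b'=m_w'$.

Summing over the edges and using flow conservation and \eqref{eq:k}, we conclude that
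\[
\Phi'\le u\ln(b'/k')\le u\ln(\hat b'/\hat a').\qedhere
\]
\end{proof}

For destination-balanced blocks we assume less about $\hat a$ and obtain less about $\hat b$. This is the reason for the order of the blocks in Theorem~\ref{thm:exact}.

\begin{lemma}\label{lem:rear}
Let $B$ be destination-balanced. Let $\hat a$ be absolutely continuous with $\hat a(0)=a(0)$, $\hat a\ge a$ and $\hat a'>0$. Then there are absolutely continuous functions $\hat b$ and $\Phi$ with $\hat b(0)=b(0)$, $\hat b\ge b$ and $\hat b'>0$ that satisfy \eqref{eq:virtual}.
\end{lemma}

\begin{proof}
For a vertex $v$ of $B$ other than its origin, let $d_v$ be the common length of the paths from $v$ to the destination of $B$.

\medskip\noindent\textbf{Claim 1:} If $e=(v,w)$ is an edge of $B$ and $z_e(\theta)>0$, then $\ell_w(\theta)+d_w\le b(\theta)$.

Suppose not, and let $\theta_0$ be the infimum of the $\xi\ge0$ such that $\ell_w+d_w>b$ on $[\xi,\theta]$. By Proposition~\ref{pro:thin}(i), flow through $w$ implies $b\ge\ell_w+d_w$. Hence $x_e=0$ on $(\theta_0,\theta)$. By Lemma~\ref{lem:log}, $z_e$ is nonincreasing there, so $z_e>0$ on $[\theta_0,\theta]$. In particular $\theta_0>0$, and by Proposition~\ref{pro:thin}(ii), $\ell_w$ is constant on $[\theta_0,\theta]$. As $b$ is nondecreasing, $\ell_w(\theta_0)+d_w>b(\theta_0)$. By continuity, this contradicts the choice of $\theta_0$.

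\medskip\noindent\textbf{Claim 2:} $p'(L)\,b'\le u$.

For a given $\theta$, let $A$ be the set of vertices $v$ of $B$, other than its origin, with $\ell_v+d_v\ge b$. It contains the destination. An edge $e=(v,w)$ of $B$ leaving $A$ has $\ell_w<b-d_w\le\ell_v+\tau_e$, so it carries no flow. The edges entering $A$ therefore carry total flow $u$. Let $C$ consist of those among them with $z_e>0$. For $e=(v,w)\in C$, Claim 1 gives $\ell_w+d_w=b$, and hence $x_e=\nu_e\ell_w'=\nu_eb'$. Thus $b'\sum_{e\in C}\nu_e\le u$.

Now take a route of $B$ shorter than $L$, and let $e=(v,w)$ be its first edge with $w\in A$. Then $\ell_v+\tau_e+d_w<b$. Indeed, if $v$ is the origin, the left side is $a$ plus the length of the route, and otherwise it is $\ell_v+d_v$ with $v\notin A$. Since $b\le\ell_w+d_w$, we get $e\in C$. So $C$ meets every route shorter than $L$, and Lemma~\ref{lem:static}(a) gives $p'(L)\le\sum_{e\in C}\nu_e$. This proves the claim.

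\medskip
Define $\hat L(\theta)=\max_{0\le\xi\le\theta}(b(\xi)-\hat a(\xi))$, $\hat b=\hat a+\hat L$ and $\Phi=p(\hat L)$. Then $\hat b(0)=b(0)$, $\hat b\ge b$ and $\hat b'\ge\hat a'>0$. Also $\Phi(0)=0$, because $L(0)$ is the length of a shortest route of $B$. Where $\hat L'=0$, both sides of the last inequality in \eqref{eq:virtual} vanish. Where $\hat L'>0$, we have $\hat b=b$, $\hat b'=b'$ and $\hat L=b-\hat a\le L$. Claim 2 then gives
\[
\Phi'=p'(\hat L)\,\hat L'\le p'(L)(b'-\hat a')\le u(1-\hat a'/b')\le u\ln(\hat b'/\hat a').\qedhere
\]
\end{proof}

\subsection{The Exact Bound}

\begin{theorem}[\textbf{Exact Price of Anarchy}]\label{thm:exact}
Let $G$ be a series composition of any number of origin-balanced networks followed by any number of destination-balanced networks. For every constant inflow, every dynamic equilibrium satisfies
\[
T\le\frac{\eu}{\eu-1}\,T^*.
\]
In particular, this holds for all capacities and transit times on a series of out-tree networks followed by in-tree networks. The constant is best possible.
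\end{theorem}

\begin{proof}
Take $f$ from Proposition~\ref{pro:opt} with $\mu=M$ and value $F\le u$. Let $B_1,\dots,B_n$ be the blocks, and put $\hat\ell_0(\theta)=u\theta/F$. Then $\hat\ell_0(0)=0$ and $\hat\ell_0'\ge1=\ell_s'$. For $j=1,\dots,n$, apply Lemma~\ref{lem:front} or Lemma~\ref{lem:rear} to $B_j$ with $\hat a=\hat\ell_{j-1}$, and call the resulting functions $\hat\ell_j$ and $\Phi_j$. This is possible because the conclusion of Lemma~\ref{lem:front} supplies the hypothesis of either lemma for the next block, and the conclusion of Lemma~\ref{lem:rear} supplies the hypothesis of Lemma~\ref{lem:rear}. In the end, $\hat T:=\hat\ell_n(\Theta)\ge T$.

The logarithms in \eqref{eq:virtual} telescope. Since $\ln y\le y/\eu$,
\[
\sum_j\Phi_j'\le u\ln\frac{F\hat\ell_n'}{u}\le\frac{F\hat\ell_n'}{\eu}.
\]
We integrate, and bound each $p_{B_j}$ from below by using the restriction of $f$ to $B_j$:
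\[
\frac{F\hat T}{\eu}\ge\sum_jp_{B_j}\big(\hat\ell_j(\Theta)-\hat\ell_{j-1}(\Theta)\big)\ge F\Big(\hat T-\frac MF\Big)-\tau(f).
\]
Therefore $(1-1/\eu)\,T\le(1-1/\eu)\,\hat T\le(M+\tau(f))/F\le T^*$. Tightness follows from Example~\ref{ex:lower}(a).
\end{proof}

\subsection{Extension to Average Arrival Times}

Both theorems control the whole arrival process. In equilibrium, mass $\mu$ has arrived by time $\ell_t(\theta(\mu))$, and the average arrival time is the mean of this quantity over $\mu\in(0,M]$.

\begin{corollary}
Let $\rho=12$ in the setting of Theorem~\ref{thm:main}(a), and let $\rho=\eu/(\eu-1)$ in the setting of Theorem~\ref{thm:exact}. Then $\ell_t(\theta(\mu))\le\rho\,T^*(\mu)$ for every $\mu\in(0,M]$. Consequently, the average arrival time in equilibrium is at most $\rho$ times that of any schedule.
\end{corollary}

\begin{proof}
The proofs use the equilibrium only for departure times in $[0,\Theta]$, and they use $T^*$ only through Proposition~\ref{pro:opt}. They therefore apply with $\theta(\mu)$, $\mu$ and $T^*(\mu)$ in place of $\Theta$, $M$ and $T^*$. No schedule delivers mass $\mu$ before $T^*(\mu)$, so the second statement follows by integrating over $\mu$.
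\end{proof}

\section{Concluding Remarks}\label{sec:concl}

We have shown that selfish routing over time loses only a constant factor on all series of linearly independent networks, for every inflow. We have also proved the conjectured factor $\eu/(\eu-1)$ for series of out-tree networks followed by in-tree networks. Both classes contain networks with Braess' paradox and networks whose outflow can exceed their inflow. Our proofs never compare two equilibria, and so they do not depend on monotonicity.

The following questions are not answered here.
\begin{itemize}
\item Is the price of anarchy bounded on all series-parallel networks? Lemma~\ref{lem:block} relies on the fact that a union of short routes contains only short routes. This fails when a branch of a block contains two parallel compositions in series.
\item What is the exact value on SLI networks? It lies between $\eu/(\eu-1)$ and $12$ for constant inflow, and between $2$ and $12$ for arbitrary inflow.
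\item Does Theorem~\ref{thm:exact} remain true when out-tree and in-tree blocks alternate?
\end{itemize}

\section{Appendix}

\subsection{Proofs of Section~\ref{sec:basic}}

\subsubsection{Proof of Lemma~\ref{lem:log}}
Let $x_e>0$. Then $\ell_w'>0$ by Proposition~\ref{pro:thin}(ii). Either $v=s$ and $\ell_v'=1$, or some edge entering $v$ carries flow, so $\ell_v'>0$ as well. If in addition $z_e=0$, Proposition~\ref{pro:thin}(i) gives $\ell_w=\ell_v+\tau_e$, and hence $\ell_w'=\ell_v'$.

Where $z_e=0$, we have $z_e'=0$ and $x_e\ln(\ell_w'/\ell_v')=0$, so both inequalities hold. Where $z_e>0$, we have $z_e'=x_e-\nu_e\ell_v'\le x_e$. This is nonpositive if $x_e=0$, and otherwise it equals $x_e(1-\ell_v'/\ell_w')\le x_e\ln(\ell_w'/\ell_v')$. Finally, in the sum of $x_e(\ln\ell_w'-\ln\ell_v')$ over the edges of $N$ with $x_e>0$, the terms of the nonterminal vertices cancel by flow conservation. \qed

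\subsubsection{Proof of Lemma~\ref{lem:static}}
\textbf{Part (a):} The function $p$ is the maximum of finitely many affine functions, one for each vertex of the polytope of feasible flows. Its left derivative is thus the least value of a maximizer. Take such a maximizer and decompose it into routes, which is possible since $N$ is acyclic. Removing the flow on a route of length at least $\Lambda$ would give a maximizer of smaller value. Adding flow on a route shorter than $\Lambda$ with no saturated edge would increase the objective. Both are impossible.

\medskip\noindent\textbf{Part (b):} By flow conservation, $\Lambda|f|-\tau(f)=\sum_{e=(v,w)}f_e(\pi_w-\pi_v-\tau_e)$.

\medskip\noindent\textbf{Part (c):} The maximum defining $\Lambda(y)$ exists, because $p'$ is nondecreasing and left-continuous and vanishes on $(-\infty,0]$. For $y\ge0$, let
\[
g(y)=\max_{\Lambda\le L}\big(\Lambda-y\,p(\Lambda)\big).
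\]
This function is convex, and it is Lipschitz because $0\le p(\Lambda)\le p(L)$. For $y>0$, the concave function being maximized has left derivative $1-yp'(\Lambda)$, so the maximum is attained at $\Lambda(y)$. Hence $-p(\Lambda(y))$ is a subgradient of $g$ at $y$, and
\[
g(0)-g(1/F)=\int_0^{1/F}p(\Lambda(y))\,dy .
\]
Now $g(0)=L$, and $p(\Lambda)\ge F\Lambda-\tau(f)$ gives $g(1/F)\le\tau(f)/F$. \qed

\subsection{Proofs of Section~\ref{sec:graphs}}

\subsubsection{Proof of Proposition~\ref{pro:union}}
We use induction on the construction. The claim is clear for a single edge. In a parallel composition, every route belongs to one of the two networks. We apply the induction hypothesis to each of them that contains a route of $\mathcal P$, and compose the results in parallel if there are two. If the network is an LI network $K$ in series with one edge, deleting this edge is a bijection from its routes to those of $K$. We apply the induction hypothesis to $K$ and attach the edge again. \qed

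\end{document}
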